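# The logarithmic quantum break time of coherent states of gravitons in string theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lifetime of a coherent state of $N$ gravitons in Steepest-Entropy-Ascent Quantum Thermodynamics (SEAQT), keeping the full nonlinear equation and the full Fock space of free strings. For a large class of perturbations, including non-Gaussian ones, we prove that the evolution exists for all times, is unique and ends in the Gibbs state. The coherent occupation falls to a fraction $f$ of $N$ at the time $t_Q=\tau_D[\ln(T_f/T_0)+\frac12\ln(1/f)+o(1)]$. Here $T_0$ is the temperature of the perturbation and $T_f$ is the temperature at which the spectrum has absorbed the released energy. The weight of the perturbation drops out unless it is exponentially small in $N$. With $\tau_D=1/H$ and $T_0=H/2\pi$, the half-life of the de Sitter condensate in type II string theory is at most $H^{-1}[\ln(M_s/H)+o(1)]$, with equality in the Hagedorn regime.

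## 1 Introduction

Whether string theory admits long-lived de Sitter (dS) space is a central question of the Swampland program [1]. Dvali, Gómez and Zell [2] describe a dS patch as a coherent state of $N\sim M_{Pl}^2/H^2$ gravitons of frequency $\omega\sim H$. Classical nonlinearities become important at $t_{cl}\sim1/H$, while rescattering spoils the mean field at a quantum break time $t_Q\sim N/H$. A shorter scale, $H^{-1}\ln N$, has also been proposed [3], and logarithmic break times are known to accompany classical instabilities [4]. The Trans-Planckian Censorship Conjecture (TCC) bounds the lifetime of dS by $H^{-1}\ln(M_{Pl}/H)$ [5]. Quantum breaking of dS in string theory was studied in [6].

Damian and Loaiza-Brito [7] proposed to model the process by SEAQT [8, 9], whose relaxation time $\tau_D$ they identified with $t_{cl}$. They followed a few populations to first order in the perturbation, found an instability, and estimated $t_Q\sim\tau_D/|k_i|$. The constants $k_i$ were assumed small but not computed. The dependence of $t_Q$ on $N$, on the perturbation and on the string spectrum was therefore left open.

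Answering this requires more than populations, because a coherent state in Fock space does not commute with the Hamiltonian. The invariant families of [10] consist of states that do commute with it. The work [11] derives an equation for the nonequilibrium temperature and studies it near the Hagedorn scale, but does not compute a break time. Exponential-form solutions for a single oscillator go back to Korsch, Steffen and Hensel [12], and we do not claim the invariance of Gaussian states as new.

Our main results are the following.

1. A perturbed coherent state that is bounded above and below by multiples of a displaced thermal state has a unique global evolution. It becomes Gaussian at the rate $1/\tau_D$ and converges to the Gibbs state.
2. For Gaussian perturbations we obtain $t_Q$ exactly, for any $N$ and any admissible spectrum.
3. For the whole class in item 1 we prove
$$t_Q(f)\simeq\tau_D\Big[\ln\frac{T_f}{T_0}+\frac12\ln\frac1f\Big],$$
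with an error bound that is uniform in the spectrum and in the perturbation.
4. For type II strings, with the identifications of [2, 7] and $T_0=H/2\pi$, this gives
$$t_Q=\frac1H\ln\frac{\min\{\sqrt{M_{Pl}H},\,M_s\}}{H}+O(1/H).$$

Items 1–3 are theorems about the SEAQT equation. Item 4 also uses the physical identifications just mentioned and standard string thermodynamics.

Section 2 sets up the model and states a comparison principle for it. Section 3 derives the four results, and Section 4 discusses their scope. The operator estimates are proved in Appendix A.

## 2 The SEAQT framework

Let $h(x)=-x\ln x$, $S=\operatorname{tr}h(\rho)$ and $E=\operatorname{tr}\rho\hat H$. The equation of motion is [8, 9]
$$\frac{d\rho}{dt}=-i[\hat H,\rho]+\frac1{\tau_D}\Big(h(\rho)-\frac\beta2\{\hat H,\rho\}-\xi\rho\Big),\tag{2.1}$$
with
$$\beta=\frac{\operatorname{tr}\hat Hh(\rho)-ES}{\operatorname{Var}\hat H},\qquad \xi=S-\beta E .$$
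These multipliers conserve the trace and the energy. We pass to the interaction picture, which removes the commutator, and set $\tau_D=1$ in all derivations.

### 2.1 Spectrum and equilibrium states

We take $\hat H=\sum_k\omega_ka_k^\dagger a_k$, with bosonic or fermionic modes and $\omega_k>0$. Write
$$Z(\theta)=\operatorname{tr}e^{-\theta\hat H},\qquad U(\theta)=-\partial_\theta\ln Z .$$
We make two assumptions.

* **(A)** For some $\theta_H\ge0$, $Z$ is finite for $\theta>\theta_H$, and $U\to\infty$ as $\theta\downarrow\theta_H$. We set $U=\infty$ for $\theta\le\theta_H$.
* **(B)** The function $\theta U(\theta)$ is non-increasing.

Assumption (B) is needed only for Result 3. It holds for bosonic and for supersymmetric spectra: with $x=\theta\omega_k$, a boson contributes $x/(e^x-1)$ to $\theta U$, and a degenerate boson–fermion pair contributes $x/\sinh x$.

Both assumptions hold for free type II strings on a spatial torus, with zero modes omitted and all momentum and winding sectors included. In that case $Z$ has a pole at $\theta_H=2\pi\sqrt{2\alpha'}$ [13].

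Let $\mathcal K(\lambda,M)$ be the set of density operators with $\operatorname{tr}\rho e^{\lambda\hat H}\le M$, where $\lambda>0$. By a *solution* we mean a curve of density operators that is $C^1$ in trace norm, satisfies the equation, has $\operatorname{Var}\hat H>0$, and lies in some $\mathcal K(\lambda,M)$ on each compact time interval.

### 2.2 Coherent states of gravitons

Let $a$ be the graviton mode that carries the condensate, and let $\omega$ be its frequency. Define
$$D(\alpha)=e^{\alpha a^\dagger-\bar\alpha a},\qquad |\Phi_g\rangle=D(\sqrt N)|0\rangle,\qquad \hat H_\alpha=D(\alpha)\hat HD(\alpha)^\dagger .$$
The pure state $|\Phi_g\rangle\langle\Phi_g|$ evolves unitarily under (2.1). Giving every field thermal fluctuations around a coherent background produces the Gaussian states
$$G(\theta,\alpha)=e^{-\theta\hat H_\alpha}/Z(\theta),\qquad \operatorname{tr}G\hat H=U(\theta)+\omega|\alpha|^2 .$$

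The classical free field keeps its amplitude. We therefore measure quantum breaking by the loss of the mean field:
$$F(t)=\frac{|\operatorname{tr}\rho(t)a|^2}{N},\qquad t_Q(f)=\inf\{t:F(t)\le f\},\qquad 0<f<1 .$$

### 2.3 A comparison principle

Given a solution, put $\sigma=z\rho$, where $\frac{d}{dt}\ln z=\xi-\ln z$ and $z(0)=1$. Then
$$\dot\sigma=h(\sigma)-\frac{\beta(t)}2\{\hat H,\sigma\}.\tag{2.2}$$
We regard $\beta(t)$ in (2.2) as a prescribed function. If $\sigma$ solves (2.2), so does $c^{\,e^{-t}}\sigma$ for every $c>0$.

The two terms of (2.2) generate the maps $\sigma\mapsto\sigma^{e^{-t}}$ and $\sigma\mapsto e^{-b\hat H/2}\sigma e^{-b\hat H/2}$. Both preserve operator order, the first by the Löwner–Heinz inequality. This motivates part (a) below.

**Proposition.** *Assume (A).*

*(a) Let $\sigma_1,\sigma_2\ge0$ solve (2.2) with the same continuous $\beta(t)$, and let their exponential moments be locally bounded. If $\sigma_1(0)\le\sigma_2(0)$, then $\sigma_1(t)\le\sigma_2(t)$ for $t\geq0$.*

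*(b) Two solutions of (2.1) with the same initial state coincide.*

*(c) A state in $\mathcal K(\lambda,M)$ with trivial kernel and $\operatorname{Var}\hat H\ge v>0$ has a solution on an interval whose length depends only on $\lambda,M,v$ and $\hat H$.*

The proof is in Appendix A.

## 3 Instability of the graviton condensate

### 3.1 Perturbations

Fix $\theta_0=1/T_0>\theta_H$ and let $G_0=G(\theta_0,\sqrt N)$. We consider all initial states such that
$$c_-G_0\le\rho_0\le c_+G_0,\qquad \Delta=\ln(c_+/c_-)<\infty .\tag{3.1}$$
The smallest possible $\Delta$ is Hilbert's projective distance between $\rho_0$ and $G_0$.

This class contains mixtures of the form used in [7], once an arbitrarily small thermal component is added:
$$\rho_0=(1-\epsilon)|\Phi_g\rangle\langle\Phi_g|+\sum_{i\ge1}\delta_i|\Phi_i\rangle\langle\Phi_i|+\delta_0G_0,\qquad \delta_0>0,\quad\sum_{i\ge0}\delta_i=\epsilon .\tag{3.2}$$
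Let $|\Phi_i\rangle$ be the graviton background together with a coherent state of $M_i$ quanta, of frequency $\omega_i$, of the $B$-field, the dilaton or an RR field. We use
$$|\Phi\rangle\langle\Phi|\le\langle\Phi|G_0^{-1}|\Phi\rangle\,G_0,\qquad \langle\Phi_i|G_0^{-1}|\Phi_i\rangle=Z(\theta_0)\exp\big[(e^{\theta_0\omega_i}-1)M_i\big].$$
It follows that (3.1) holds with
$$\Delta\le\ln\frac{Z(\theta_0)}{\delta_0}+\max_i\,(e^{\theta_0\omega_i}-1)M_i .\tag{3.3}$$
No orthogonality between the states is required.

We next solve (2.2) for Gaussian data. Take $\alpha$ real, and put $b=a-\alpha$ and $G=G(\theta,\alpha)$. Then
$$\hat H=\hat H_\alpha+\omega\alpha(b+b^\dagger)+\omega\alpha^2,\qquad h(G)=(\theta\hat H_\alpha+\ln Z)G .$$
The relation $bG=e^{-\theta\omega}Gb$ and its adjoint give
$$\{b+b^\dagger,G\}=\coth(\theta\omega/2)\,[b^\dagger-b,G].$$
Up to scalar multiples of $G$, we therefore have
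$$h(G)-\frac\beta2\{\hat H,G\}=(\theta-\beta)\hat H_\alpha G-\frac{\beta\omega\alpha}2\coth\frac{\theta\omega}2\,[b^\dagger-b,G],$$
$$\dot G=-\dot\theta\,\hat H_\alpha G+\dot\alpha\,[b^\dagger-b,G].$$
Hence a scalar multiple of $G(\theta(t),\alpha(t))$ solves (2.2), as long as $\theta>\theta_H$, provided that
$$\dot\theta=\beta-\theta,\qquad \dot\alpha=-\frac{\beta\omega}2\coth\frac{\theta\omega}2\;\alpha,\qquad \theta(0)=\theta_0,\quad\alpha(0)=\sqrt N .\tag{3.4}$$

The function $\beta$ can be eliminated from these two equations:
$$\frac d{dt}\ln\Big(\alpha\sinh\frac{\theta\omega}2\Big)=-\varphi(\theta\omega),\qquad \varphi(x)=\frac x2\coth\frac x2 .\tag{3.5}$$
The function $\varphi$ is increasing and satisfies $1\le\varphi(x)\le1+x^2/12$. Since (3.5) holds for every $\beta(t)$, we will never need to compute $\beta$ in a non-Gaussian state.

### 3.2 Approach to equilibrium

**Result 1.** *Under (A) and (3.1), equation (2.1) has a unique solution for all $t\ge0$. Let $\theta,\alpha$ solve (3.4) with the $\beta(t)$ of this solution, and put $G_t=G(\theta(t),\alpha(t))$. Then*
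$$e^{-\Delta e^{-t}}G_t\le\rho(t)\le e^{\Delta e^{-t}}G_t .\tag{3.6}$$
*Moreover $\alpha(t)\to0$, and $\rho(t)$ converges in trace norm to the Gibbs state of energy $E$.*

*Proof.* For $0<\lambda<\theta-\theta_H$ and $n=(e^{\theta\omega}-1)^{-1}$,
$$\operatorname{tr}Ge^{\lambda\hat H}=\frac{Z(\theta-\lambda)}{Z(\theta)}\exp\frac{\alpha^2(e^{\lambda\omega}-1)}{1-n(e^{\lambda\omega}-1)} .\tag{3.7}$$
So $\rho_0$ has an exponential moment. It also has trivial kernel, and the Proposition gives a unique local solution.

Let $z_GG_t$ be the Gaussian solution of (2.2) that starts at $G_0$. Part (a) and the scaling property give
$$c_-^{\,e^{-t}}z_GG_t\le z\rho\le c_+^{\,e^{-t}}z_GG_t .$$
Taking traces shows that $c_-^{\,e^{-t}}z_G/z\le1\le c_+^{\,e^{-t}}z_G/z$. The ratio of these two numbers is $e^{\Delta e^{-t}}$, which proves (3.6) while $\theta>\theta_H$.

The lower bound in (3.6) implies
$$E_G:=U(\theta)+\omega\alpha^2\le e^\Delta E .$$
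By (A), $\theta$ stays above a fixed $\theta_{\min}>\theta_H$, and $\alpha$ stays bounded. The upper bound in (3.6), together with (3.7), then keeps $\rho(t)$ in one fixed set $\mathcal K(\lambda,M)$.

It remains to bound the variance from below. With $n_k$ the thermal occupation numbers and $\omega_{\min}=\min_k\omega_k$,
$$\operatorname{Var}_G\hat H=\sum_k\omega_k^2n_k(1\pm n_k)+\omega^2\alpha^2\coth\frac{\theta\omega}2\ \ge\ \frac{\omega_{\min}}2E_G .$$
Consequently
$$\operatorname{Var}_\rho\hat H\ge e^{-\Delta}\operatorname{tr}G_t(\hat H-E)^2\ge e^{-\Delta}\min_{y\ge0}\Big[\frac{\omega_{\min}}2y+(y-E)^2\Big]>0 .$$
Part (c) can thus be applied repeatedly with a fixed time step, and the solution is global.

Finally, (3.5) and $\theta\ge\theta_{\min}$ give $\alpha=O(e^{-t})$. By (3.6), $E_G\to E$ and $\|\rho-G_t\|_1\le2\Delta e^{-t}$. Hence $U(\theta)\to E$, and $\rho(t)$ tends to the Gibbs state. ∎

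### 3.3 The exact break time for Gaussian perturbations

For $0<f\le1$ define $\theta_f=1/T_f$ by
$$U(\theta_f)=U(\theta_0)+(1-f)\,\omega N .\tag{3.8}$$
This is an equilibrium quantity, fixed by the spectrum.

**Result 2.** *Under (A), the initial state $\rho_0=G_0$ has*
$$t_Q(f)=\tau_D\Big[\ln\frac{T_f}{T_0}+\int_f^1\frac{dw}{2w\,\varphi(\omega\theta_w)}\Big].\tag{3.9}$$
*The integral lies between $0$ and $\frac12\ln(1/f)$.*

*Proof.* Here $\Delta=0$, so $\rho(t)=G_t$ and $F=\alpha^2/N$. Energy conservation reads $U(\theta)+\omega\alpha^2=U(\theta_0)+\omega N$, so $\alpha$ is an increasing function of $\theta$. By (3.5), both decrease strictly in time, and $\theta=\theta_F$. Expanding (3.5) gives
$$dt=-\frac{d\theta}\theta-\frac{dF}{2F\,\varphi(\theta\omega)} .$$
Integrating from $F=1$ to $F=f$ proves (3.9). The bound follows from $\varphi\ge1$. ∎

The fluctuations heat up as $T\simeq T_0e^{t/\tau_D}$ while the mean field is almost unchanged. The condensate is lost once they carry an energy comparable to $\omega N$.

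### 3.4 The break time for general perturbations

Define
$$\mu=\frac{\Delta}{\theta_0\omega N},\qquad \nu=\frac{T_0+\omega}{T_f},\qquad \eta=\sqrt\mu+\sqrt\nu .$$

**Result 3.** *Assume (A), (B) and (3.1), and fix $0<f<1$. There are constants $\eta_f,K_f>0$, depending only on $f$, such that $\eta\le\eta_f$ implies*
$$\Big|\frac{t_Q(f)}{\tau_D}-\ln\frac{T_f}{T_0}-\frac12\ln\frac1f\Big|\le K_f\,\eta .\tag{3.10}$$

*Proof.* All implied constants below depend only on $f$.

*Step 1: the mean field and the energy.* Put $\langle a\rangle=\operatorname{tr}\rho a$ and
$$V=\operatorname{tr}\rho\hat H_{\langle a\rangle}=E-\omega NF\ge0 .$$
By (3.6) and the operator monotonicity of the logarithm, the relative entropy satisfies $S(\rho\|G_t)\le\Delta e^{-t}$. Explicitly,
$$S(\rho\|G_t)=\theta\omega|\langle a\rangle-\alpha|^2+\theta V+\ln Z(\theta)-S .$$
The Gibbs variational principle for $\hat H_{\langle a\rangle}$ gives $S\le\theta'V+\ln Z(\theta')$ for all $\theta'>\theta_H$. Therefore
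$$\theta\omega|\langle a\rangle-\alpha|^2+(\theta-\theta')V+\int_\theta^{\theta'}U(x)\,dx\le\Delta e^{-t}.$$

Introduce
$$u=\frac U{\omega N},\qquad \mathcal E=\frac E{\omega N},\qquad \ell=\ln\frac{\sqrt N}\alpha,\qquad \zeta=\frac{\Delta e^{-t}}{\theta\omega N}.$$
Choosing $\theta'=\theta$ and $\theta'=(1\pm\eta)\theta$, and using that $U$ decreases, we get
$$|\sqrt F-e^{-\ell}|\le\sqrt\zeta,\qquad u\big((1+\eta)\theta\big)-\frac\zeta\eta\ \le\ \mathcal E-F\ \le\ u\big((1-\eta)\theta\big)+\frac\zeta\eta .\tag{3.11}$$
The last inequality is trivial when $(1-\eta)\theta\le\theta_H$.

*Step 2: the elapsed time.* Define
$$s=\ln\Big(\frac\alpha{\sqrt N}\sinh\frac{\theta\omega}2\Big),\qquad X(s)=\ln\big(2\operatorname{arsinh}e^s\big),\qquad \chi=X' .$$
Then $\ln(\theta\omega)=X(s+\ell)$ and $\chi(s+\ell)=1/\varphi(\theta\omega)$. The function $\chi$ decreases from $1$ to $0$, and
$$1-\chi(s)\le\frac{e^{2s}}3,\qquad \int_{-\infty}^\infty[\chi(s-c)-\chi(s+c)]\,ds=2c .\tag{3.12}$$
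Equation (3.5) reads $\dot s=-1/\chi(s+\ell)$. Thus $s$ decreases strictly from its initial value $s_0$, and $\ell$ can be regarded as a function of $s$. Integration gives the exact identity
$$t-\ln\frac{\theta_0}\theta=\int_s^{s_0}\big[\chi(s'+\ell(s'))-\chi(s')\big]ds'+\int_s^{s+\ell}\chi(s')\,ds' .\tag{3.13}$$

Let $\ell_*=1+\frac12\ln(1/f)$, and let $t_*$ be the first time at which $|\ell|=\ell_*$. It is finite because $\alpha\to0$. On $[0,t_*]$, equations (3.12) and (3.13) give $|t-\ln(\theta_0/\theta)|\le3\ell_*$. Hence $\zeta\le e^{3\ell_*}\mu$, and all error terms in (3.11) are $O(\eta)$. In particular,
$$F=e^{-2\ell}+O(\eta)\qquad\text{on }[0,t_*].$$

*Step 3: the condensate survives while the fluctuations are cold.* By (B),
$$u(x)\le u(\theta_f)\frac{\theta_f}x\quad(x\ge\theta_f),\qquad u(x)\ge u(\theta_f)\frac{\theta_f}x\quad(x\le\theta_f).\tag{3.14}$$
In particular $u(\theta_0)\le\nu\,u(\theta_f)$, so (3.8) gives $u(\theta_f)=1-f+O(\nu)$.

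Call a time *cold* if $\theta\ge\theta_f/\eta$. At a cold time in $[0,t_*]$, equations (3.11) and (3.14) give $\mathcal E-F=O(\eta)$. The initial time is cold, because $\nu\le\eta$, and $F(0)=1+O(\eta)$. Therefore $\mathcal E=1+O(\eta)$, and $\ell=O(\eta)$ at every cold time in $[0,t_*]$.

Since $F\le\mathcal E$ at all times, $\ell\ge-O(\eta)$ throughout $[0,t_*]$. Thus $\ell(t_*)=+\ell_*$ and $F(t_*)=fe^{-2}+O(\eta)<f$. For small $\eta$ we conclude that $0<t_Q(f)<t_*$.

*Step 4: evaluation at $t=t_Q(f)$.* Here $F=f$, so $\ell=\frac12\ln(1/f)+O(\eta)$ and $\mathcal E-F=u(\theta_f)+O(\eta)$. Equations (3.11) and (3.14) then force
$$\theta=\theta_f\,(1+O(\eta)).$$

We split the first integral in (3.13) into two parts. The cold times contribute $O(\eta)$, by the second relation in (3.12). At the other times $\theta\omega<\nu/\eta\le\eta$, so $e^{s'}=O(\eta)$. The first relation in (3.12) bounds their contribution by $O(\eta^2)$.

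At $t_Q$ we have $\theta\omega=O(\nu)$, so the second integral in (3.13) equals $\ell+O(\eta^2)$. Substituting these estimates into (3.13) proves (3.10). ∎

For the mixture (3.2), the weights and the occupations $M_i$ enter (3.10) only through the error term. For example, take $\theta_0\omega$, $\theta_0\omega_i$ and $Z(\theta_0)$ of order one, and $M_i=o(N)$. Then all perturbations with $\ln(1/\delta_0)=o(N)$ have the same break time, up to $o(\tau_D)$, as $N\to\infty$ and $\nu\to0$.

### 3.5 De Sitter space and the string tower

We now adopt the identifications of [2, 7]:
$$\omega\sim H,\qquad N\sim M_{Pl}^2/H^2,\qquad \tau_D=1/H .$$
We model a Hubble patch by a three-torus of side $L\sim1/H$, times a six-torus of string size. For the perturbation we choose the Gibbons–Hawking temperature $T_0=H/2\pi$. Changing $T_0$ by a factor of order one shifts $t_Q$ only by $O(1/H)$. We put $M_s=\alpha'^{-1/2}$ and assume $H\ll M_s$.

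**The Hagedorn bound.** Equation (3.8) always gives $\theta_f>\theta_H$, and $\theta_0/\theta_H=M_s/(\sqrt2H)$. Result 2 therefore yields
$$t_Q(f)<\frac1H\ln\frac{M_s}{\sqrt{2f}\,H},\qquad\text{in particular}\qquad t_Q(\tfrac12)<\frac1H\ln\frac{M_s}H .\tag{3.15}$$
For Gaussian perturbations this holds for every $N$. For the class (3.1) it holds up to $O(\eta/H)$, by Result 3.

**The field theory regime**, $H\ll\sqrt{M_{Pl}H}\ll M_s$. Only massless fields absorb the energy, and
$$U\simeq\frac{\pi^2}{30}g_*L^3T^4,\qquad g_*=128+\tfrac78\cdot128 .$$
Solving (3.8) gives $\nu=O\big((g_*/N)^{1/4}\big)$. For $\mu\to0$ we obtain
$$t_Q(f)=\frac1{4H}\Big[\ln\frac N{g_*}+\ln\frac{1-f}{f^2}+\ln\frac{30\,\omega}{\pi^2L^3T_0^4}+o(1)\Big].\tag{3.16}$$
The third logarithm is a pure number. The leading term is $\frac1{2H}\ln(\Lambda_{sp}/H)$, where $\Lambda_{sp}=M_{Pl}/\sqrt{g_*}$ is the species scale of the massless fields.

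**The Hagedorn regime**, $H\ll M_s\ll\sqrt{M_{Pl}H}$. At any fixed $\theta/\theta_H>1$ the string gas has $U=O(L^3M_s^4)$. This is much smaller than $\omega N\sim L^3M_{Pl}^2H^2$. Hence $\theta_f/\theta_H\to1$ and $\nu=O(H/M_s)$. For $\mu\to0$ the bound (3.15) is saturated:
$$t_Q(f)=\frac1H\Big[\ln\frac{M_s}{\sqrt{2f}\,H}+o(1)\Big].\tag{3.17}$$
The number of gravitons has dropped out.

Since $T_f$ increases with $N$, the two regimes combine, at fixed $f$, into
$$t_Q=\frac1H\ln\frac{\min\{\sqrt{M_{Pl}H},\,M_s\}}H+O(1/H).\tag{3.18}$$

## 4 Final comments and conclusions

The undetermined ratio $t_Q/t_{cl}\sim1/|k_i|$ of [7] is replaced by the computable quantity $\ln(T_f/T_0)+\frac12\ln(1/f)$. The inequality $t_Q>t_{cl}$ suggested there does hold when $T_f\gg T_0$, but the hierarchy is only logarithmic. For the states considered here, SEAQT with $\tau_D=1/H$ does not reproduce the rescattering estimate $t_Q\sim N/H$ of [2]. It gives a lifetime of the TCC form, and by (3.18) this lifetime is at most half the TCC value, up to $O(1/H)$.

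These conclusions concern an effective model. We have not derived SEAQT, the value of $\tau_D$ or the value of $T_0$ from string amplitudes. The Hamiltonian is free, and only the trace and the energy are imposed as constraints. As in [2, 7], the linear description of dS is used beyond $t_{cl}$, with no gravitational backreaction.

Some perturbations also lie outside our results. States of finite rank keep their rank [8, 9], so they cannot relax to the Gibbs state. This is why (3.2) includes the term $\delta_0G_0$. When $\Delta\gtrsim\theta_0\omega N$, Result 1 still applies but we make no claim about $t_Q$. That case includes mixtures with an appreciable weight on a branch that contains no graviton condensate.

## Appendix A. Comparison, uniqueness and existence

Fix $\theta_1>\theta_H$, and let $\Pi_R$ be the finite-rank projector onto $\hat H\le R$. The letter $K$ denotes constants that are uniform on compact time intervals. We use the function
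$$\psi(m)=m\ln(e+1/m).$$
It is increasing and $\int_0dm/\psi=\infty$. By Osgood's lemma, $\dot m\le K\psi(m)$ and $m(0)=0$ imply $m\equiv0$.

### A.1 Continuity of the equation

For $\rho\in\mathcal K(\lambda,M)$, the Cauchy–Schwarz inequality gives
$$\|(1-\Pi_R)\rho\|_1\le\sqrt M\,e^{-\lambda R/2}.\tag{A.1}$$
Hence the closed set $\mathcal K(\lambda,M)$ is compact in trace norm. We claim that, on this set, $\hat H^j\rho^{1/2}$ (for $j\ge0$) and $\rho^{1/2}\ln\rho$ are continuous in Hilbert–Schmidt norm.

For $j=0$ this is the inequality $\|\rho^{1/2}-\rho'^{1/2}\|_2^2\le\|\rho-\rho'\|_1$ of [14]. For $j>0$ it follows because $\|(1-\Pi_R)\hat H^j\rho^{1/2}\|_2\to0$ uniformly as $R\to\infty$.

For the logarithm, choose $q<1$ with $\lambda q/(1-q)>\theta_H$. Let $p_i$ be the diagonal entries of $\rho$ in the energy basis. Concavity and Hölder's inequality give
$$\operatorname{tr}\rho^q\le\sum_ip_i^q\le M^qZ\Big(\frac{\lambda q}{1-q}\Big)^{1-q}.$$
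Since $\ln^2(1+y)\le Ky^{1-q}$, we obtain
$$\|\rho^{1/2}\ln(\rho+\varepsilon)-\rho^{1/2}\ln\rho\|_2^2\le K\varepsilon^{1-q}.$$
So $\rho^{1/2}\ln\rho$ is a uniform limit of continuous maps, which proves the claim.

The operators $\hat H^jh(\rho)$ and $\hat H^j\rho\hat H^k$ are products of two such factors, so they are continuous in trace norm. Thus $\beta$, $\xi$ and the right-hand side of (2.1) are continuous wherever $\operatorname{Var}\hat H>0$. Moments of $\hat H$ may be differentiated along solutions, and $E$ is conserved.

### A.2 Proof of part (a)

Let $\sigma_1,\sigma_2\ge0$ be Lipschitz in trace norm, with locally bounded exponential moments. Suppose that, almost everywhere,
$$\dot\sigma_j=h(\sigma_j)-\frac\beta2\{\hat H,\sigma_j\}+R_j ,$$
with $\beta$ locally bounded. Let $Y$ be the positive part of $\sigma_1-\sigma_2$, let $P$ be its support projector, and put $m=\operatorname{tr}Y$. We show that
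$$\dot m\le K\psi(m)+\|R_1-R_2\|_1 .\tag{A.2}$$
Part (a) is the case $R_j=0$, $m(0)=0$.

We have $m=\max_{0\le Q\le1}\operatorname{tr}Q(\sigma_1-\sigma_2)$, and the maximum is attained at $Q=P$. Therefore, almost everywhere,
$$\dot m=\operatorname{tr}P\big[h(\sigma_1)-h(\sigma_2)\big]-\beta\operatorname{tr}\hat HY+\operatorname{tr}P(R_1-R_2).\tag{A.3}$$

To bound the first term we use
$$h(x)=\int_0^\infty\Big[g_r(x)-\frac x{1+r}\Big]dr,\qquad g_r(x)=\frac x{r+x}.$$
Each $g_r$ is operator monotone, and both $\sigma_1$ and $\sigma_2$ are at most $\sigma_2+Y$. Hence
$$\operatorname{tr}P[g_r(\sigma_1)-g_r(\sigma_2)]\le\operatorname{tr}[g_r(\sigma_2+Y)-g_r(\sigma_2)]\le\operatorname{tr}g_r(Y).$$
The last step holds because $(r+\sigma_2+Y)^{-1}$ is bounded above by both $(r+\sigma_2)^{-1}$ and $(r+Y)^{-1}$. Integrating over $r$ and applying the Gibbs variational principle gives
$$\operatorname{tr}P[h(\sigma_1)-h(\sigma_2)]\le\operatorname{tr}h(Y)\le\theta_1\operatorname{tr}\hat HY+m\ln\frac{Z(\theta_1)}m .$$

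Finally, $Y=(\sigma_1-\sigma_2)P$, so (A.1) gives $\operatorname{tr}(1-\Pi_R)Y\le Ke^{-\lambda R/2}$. Thus
$$\operatorname{tr}\hat HY\le\int_0^\infty\min\{m,Ke^{-\lambda R/2}\}\,dR\le K\psi(m).\tag{A.4}$$
Inserting these bounds into (A.3) proves (A.2).

### A.3 Proof of part (b)

Let $\rho_1,\rho_2$ be solutions with the same initial state, and let $\sigma_j=z_j\rho_j$ as in (2.2). Their multipliers $\beta_j$ might differ. Define
$$b_j=\int_0^t\beta_j\,dt',\qquad \bar b=\max(b_1,b_2),\qquad r_j=\bar b-b_j\ge0,$$
$$A_j=e^{-r_j\hat H/2},\qquad \tilde\sigma_j=A_j\sigma_jA_j .$$
Both $\tilde\sigma_j$ satisfy the equation of A.2, with the common multiplier $d\bar b/dt$ and with
$$R_j=A_jh(\sigma_j)A_j-h(A_j\sigma_jA_j).$$

The operator Jensen inequality [15] states that $h(A\sigma A)\ge Ah(\sigma)A$ for a self-adjoint contraction $A$, because $h$ is operator concave and $h(0)=0$. Hence $R_j\le0$. The operator $\sigma_j'=\sigma_j^{1/2}A_j^2\sigma_j^{1/2}$ has the same nonzero eigenvalues as $\tilde\sigma_j$. Klein's inequality then gives
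$$\|R_j\|_1=-\operatorname{tr}\sigma_j'(\ln\sigma_j'-\ln\sigma_j)\le\operatorname{tr}(\sigma_j-\sigma_j')\le r_j\operatorname{tr}\hat H\sigma_j .$$
Put $m=\|\tilde\sigma_1-\tilde\sigma_2\|_1$. Applying (A.2) in both orders, we find
$$\dot m\le K\psi(m)+K(r_1+r_2).$$

Energy conservation controls the $r_j$. At each time one of them vanishes, say $r_2$, and then $\operatorname{tr}(\hat H-E)\tilde\sigma_2=0$. Let $\bar r$ bound $r_1$ on the compact interval considered. Then
$$-\operatorname{tr}(\hat H-E)\tilde\sigma_1=\operatorname{tr}\sigma_1(\hat H-E)\big(e^{-r_1E}-e^{-r_1\hat H}\big)\ge r_1\operatorname{tr}\sigma_1(\hat H-E)^2e^{-\bar r(\hat H+E)}\ge\frac{r_1}K .$$
The last step uses continuity and $\operatorname{Var}\hat H>0$.

On the other hand, (A.4) gives $|\operatorname{tr}(\hat H-E)(\tilde\sigma_1-\tilde\sigma_2)|\le K\psi(m)$. So $r_1+r_2\le K\psi(m)$, and hence $\dot m\le K\psi(m)$. It follows that $m=r_1=r_2=0$, and therefore $\rho_1=\rho_2$.

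### A.4 Proof of part (c)

For large $R$, the normalized truncation of $\rho_0$ by $\Pi_R$ lies in $\mathcal K(\lambda,2M)$ and has variance at least $v/2$. It is positive definite on the range of $\Pi_R$, where (2.1) is a smooth ordinary differential equation. We bound its solution uniformly in $R$.

Suppose that $\rho\in\mathcal K(\lambda/2,4M)$ and $\operatorname{Var}\hat H\ge v/4$. By A.1, the quantities $|\beta|$, $|\xi|$, $\|\dot\rho\|_1$ and $|\frac d{dt}\operatorname{Var}\hat H|$ are then bounded by some $B=B(\lambda,M,v)$. The smallest eigenvalue $p$ obeys $\dot p\ge-B(R+1)p$, so it stays positive.

Put
$$\kappa(t)=\lambda-(\lambda+\theta_1+B)t,\qquad W=\operatorname{tr}\rho e^{\kappa\hat H}.$$
In the energy basis, concavity and the inequality $h(p)\le-p\ln y+y$ for $y>0$ give
$$h(\rho)_{ii}\le h(p_i)\le(\kappa+\theta_1)E_ip_i+e^{-(\kappa+\theta_1)E_i}.$$
Consequently
$$\dot W\le Z(\theta_1)+(\kappa+\theta_1+\dot\kappa-\beta)\operatorname{tr}\rho\hat He^{\kappa\hat H}+BW\le Z(\theta_1)+BW .$$
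So there is a time $t_1(\lambda,M,v)>0$, independent of $R$, up to which $\kappa\ge\lambda/2$, $W<4M$ and $\operatorname{Var}\hat H>v/4$. The supposed bounds therefore hold on all of $[0,t_1]$.

The truncated solutions are uniformly Lipschitz and take values in a compact set. By the Arzelà–Ascoli theorem, a subsequence converges uniformly in trace norm. By A.1 the limit satisfies the integrated equation with initial value $\rho_0$, so it is a solution. ∎
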